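\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}

\newtheorem{thma}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Anosov metrics and hyperbolic closed geodesics]{Anosov metrics and hyperbolic closed geodesics: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knieper and Schulz proved that a Finsler metric on a closed manifold, or a Riemannian metric on a closed surface, is Anosov precisely when all $C^2$ nearby metrics of the same kind have only hyperbolic closed geodesics. We give an elementary proof which relies neither on the theorem of Newhouse nor on that of Contreras and Mazzucchelli. It includes a one-page proof of the closing lemma for Finsler metrics. For surfaces it needs no holomorphic curves and no curve shortening flow.
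\end{abstract}

\maketitle

\section{Introduction}

Let $\phi^t$ be a smooth flow without fixed points on a closed manifold $V$. A compact invariant set $\Lambda$ is called hyperbolic if over $\Lambda$ there is a continuous invariant splitting $TV=E^s\oplus E^u\oplus E^0$, with $E^0$ tangent to the flow, and there are $C,k>0$ such that
$$
\|D\phi^t|_{E^s}\|\le Ce^{-kt},\qquad \|D\phi^{-t}|_{E^u}\|\le Ce^{-kt}
$$
for $t\ge0$. The flow is Anosov if $V$ itself is hyperbolic. In that case all $C^1$ nearby vector fields are Anosov too, so their closed orbits are hyperbolic. For geodesic flows Knieper and Schulz \cite{KS} established the converse.

\begin{thma}\label{thm:main}
Let $M$ be a closed manifold. A Finsler metric on $M$ has an Anosov geodesic flow if and only if it lies in the $C^2$ interior of the set of Finsler metrics having only hyperbolic closed geodesics.

If $M$ is a surface, the same statement holds with Riemannian metrics in place of Finsler metrics.
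\end{thma}

In \cite{KS} the Finsler case is derived from a dichotomy of Newhouse \cite{New}, which rests on the Hamiltonian closing lemma \cite{PR}, and from the description of Anosov metrics by the stable absence of conjugate points \cite{Ru,CIS}. See \cite{BRT} for general Hamiltonians. The Riemannian case is derived from a theorem of Contreras and Mazzucchelli \cite{CM}, whose proof uses broken book decompositions and hence embedded contact homology. Cristofaro-Gardiner and Prasad \cite{CGP} reproved its main step with holomorphic curves. The surfaces of section that enter \cite{CM} can also be built with the curve shortening flow \cite{CKMS,AM}.

None of these results is used here. We show that the closed geodesics lie in a hyperbolic set, and then that this set is the whole phase space. The first step is a spectral gap estimate (Section~\ref{sec:gap}). For Finsler metrics the second step is the closing lemma, whose difficult linear algebra we replace by the minimization of one function on positive definite matrices (Section~\ref{sec:closing}). For surfaces we count intersections with finitely many closed geodesics and apply Stokes' theorem (Sections~\ref{sec:surfaces} and~\ref{sec:proof}).

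The Finsler case needs only Poincar\'e recurrence. For surfaces we also use three textbook results \cite{FH}: the stable manifold theorem for hyperbolic sets, the inclination lemma, and the theorem of Birkhoff and Smale that transverse homoclinic points are limits of periodic points. Finally, we use that a Riemannian $2$-sphere with only hyperbolic closed geodesics has infinitely many of them \cite[\S6]{Hin}.

\section{Co-geodesic flows and uniform hyperbolicity}\label{sec:gap}

Throughout, $M$ is connected, $\dim M\ge2$, and metrics are smooth. As in \cite{KS}, Finsler metrics need not be reversible and are regarded as functions on $T^*M$. Let $V$ be the bundle of rays in $T^*M$, with a fixed Riemannian norm $\|\cdot\|$. A metric $F$ identifies $V$ with $\{F=1\}$, and the canonical $1$-form becomes a contact form $\alpha$ on $V$. Its kernel $\xi$ does not depend on $F$. The geodesic flow $\phi^t$ is the flow of the Reeb field $R$ of $\alpha$. It preserves $\alpha$ and hence a volume, so recurrent points are dense. The map $F\mapsto R$ is continuous from the $C^2$ to the $C^1$ topology. We fix a complex structure $I$ on $\xi$ such that $d\alpha(\cdot,I\cdot)$ is a scalar product; this then holds for every $F$. We also fix an even smooth function $b:\R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$.

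We use two kinds of perturbation. If $h\in C^\infty(V)$ is $C^2$ small, then $(1+h)F$ is a Finsler metric with contact form $\alpha/(1+h)$ and Reeb field
\begin{equation}\label{eq:reeb}
(1+h)R+Y_h,\qquad\text{where } Y_h\in\xi \text{ and } d\alpha(Y_h,\cdot)=-dh \text{ on }\xi .
\end{equation}
If $(M,g)$ is a surface with curvature $K$, let $(x,y)$ be Fermi coordinates along an embedded geodesic arc $\{y=0\}$. For a function $0\le\chi\le1$ supported inside the arc put
\begin{equation}\label{eq:conf}
g_s=\exp\big(-s\,\chi(x)\,y^2\,b(y/\delta)\big)\,g .
\end{equation}
The arc remains a unit speed geodesic and the curvature along it becomes $K+s\chi$. For $|s|\le1$ and $\delta$ small enough, the $C^2$ distance from $g_s$ to $g$ is at most $C|s|$, with $C$ independent of the arc and of $\chi$.

\begin{definition}
For $L>0$ let $\Lambda_L(F)$ be the set of $v\in V$ such that every solution $\eta(t)=D\phi^t\eta$, $\eta\in\xi_v$, satisfies
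\begin{equation}\label{eq:exp}
2\|\eta(t)\|\le\max_{|t'-t|\le L}\|\eta(t')\|\qquad\text{for all }t\in\R .
\end{equation}
\end{definition}

This set is compact and invariant. Moreover,
\begin{equation}\label{eq:closed}
F_k\to F\text{ in }C^2,\quad v_k\in\Lambda_L(F_k),\quad v_k\to v\qquad\Longrightarrow\qquad v\in\Lambda_L(F).
\end{equation}

\begin{lemma}\label{lem:hyp}
The set $\Lambda_L(F)$ is hyperbolic.
\end{lemma}

\begin{proof}
For $v\in\Lambda_L(F)$ let $E^s_v,E^u_v\subset\xi_v$ consist of the vectors whose solution is bounded for $t\ge0$, resp.\ $t\le0$. By \eqref{eq:exp} we have $E^s_v\cap E^u_v=0$. For $\eta\in E^s_v$ the function $m(t)=\sup_{t'\ge t}\|\eta(t')\|$ satisfies $m(t+L)\le m(t)/2$. Hence $m(0)$ is attained in $[0,L]$, and $\|\eta(t)\|\le C2^{-t/L}\|\eta\|$ for $t\ge0$ with a uniform $C$. The same applies to $E^u_v$ in negative time.

The singular values of the symplectic map $D\phi^T|_{\xi_v}$ with respect to $d\alpha(\cdot,I\cdot)$ come in reciprocal pairs. So $\|\eta(T)\|\le C\|\eta\|$ on a subspace $E_T\subset\xi_v$ of half dimension. By \eqref{eq:exp} the maximum of $\|\eta(t)\|$ on $[0,T]$ is attained within distance $L$ of an endpoint. For $\eta\in E_T$ it is therefore at most $C'\|\eta\|$, with $C'$ independent of $T$. Thus a limit of the spaces $E_T$ lies in $E^s_v$, and $E^s_v$ has at least half dimension. So has $E^u_v$, whence $\xi_v=E^s_v\oplus E^u_v$. Continuity of the splitting follows from the uniform estimates.
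\end{proof}

\begin{proposition}\label{prop:gap}
Consider either the class of Finsler metrics on $M$ or, if $M$ is a surface, the class of Riemannian metrics. Suppose that all metrics of the class which are $C^2$ close to $F_0$ have only hyperbolic closed geodesics. Then there are $L>0$ and a $C^2$ neighborhood $\cU$ of $F_0$ in the class such that for each $F\in\cU$ all periodic points lie in $\Lambda_L(F)$.
\end{proposition}

\begin{proof}
Take $\cU$ and $\varepsilon>0$ small, and let $\gamma$ be a closed orbit of $F\in\cU$. All constants below are independent of $F$ and $\gamma$. Let $T$ be any multiple of the period of $\gamma$. We write the linearized flow along $\gamma$ as $\cA w=0$, where $\cA$ is a self-adjoint operator with discrete spectrum on the circle $\R/T\Z$, and show that $\cA$ has no eigenvalue in $(-\varepsilon,\varepsilon)$.

In the Finsler case let $\nabla_t$ be the connection on $\gamma^*\xi$ whose parallel transport is $D\phi^t$, and put $\cA=-I\nabla_t$. Since $d\alpha$ is parallel, $\cA$ is symmetric for $\int d\alpha(\cdot,I\cdot)\,dt$. Write $|\eta|^2=d\alpha(\eta,I\eta)$ and define $h$ near $\gamma$ by
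$$
h(\exp\eta)=\tfrac s2\,|\eta|^2\,b(|\eta|/\delta),\qquad\eta\in\xi|_\gamma .
$$
For small $\delta$ we have $\|h\|_{C^2}\le C|s|$. By \eqref{eq:reeb}, $\gamma$ is an orbit of $(1+h)F$ with linearized equation $\nabla_t\eta=sI\eta$, that is, $\cA\eta=s\eta$. For $|s|<\varepsilon$ this orbit is hyperbolic, so $s$ is not an eigenvalue.

In the Riemannian case identify $\eta(t)$ with $(J,J')$, where $J$ is a normal Jacobi field, and put $\cA=-d^2/dt^2-K$. Suppose that the $j$-th eigenvalue lies in $(-\varepsilon,\varepsilon)$. For $\chi\equiv1$ the $j$-th eigenvalue of $\cA-s\chi$ has opposite signs at $s=\pm\varepsilon$. Eigenvalues depend continuously on the potential in $L^1$. So this remains true for a suitable function $0\le\chi\le1$ on $\gamma$ that vanishes near one point and near the finitely many self-intersections of the geodesic. Then $\cA-s\chi$ has a kernel for some $|s|<\varepsilon$. Applying \eqref{eq:conf} on the arcs between these points, we get a nearby metric for which $\gamma$ carries a periodic normal Jacobi field. This contradicts hyperbolicity.

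Now let $w=\eta$, resp.\ $w=J$, be any solution along $\gamma$. Put $\rho(t)=b(t/L)$ with $L\ge2$, and take $T>2L$. Then $\cA(\rho w)$ equals $-\rho'I\eta$, resp.\ $-2\rho'J'-\rho''J$. Therefore
$$
\frac\varepsilon C\,\|\eta(0)\|\le\varepsilon\|\rho w\|_{L^2}\le\|\cA(\rho w)\|_{L^2}\le\frac{C}{\sqrt L}\max_{|t|\le L}\|\eta(t)\| .
$$
The first inequality holds because $\rho=1$ on $[-1,1]$ and the linearized equation has uniformly bounded coefficients. The origin of time is arbitrary, so \eqref{eq:exp} follows once $\sqrt L\ge2C^2/\varepsilon$.
\end{proof}

\begin{remark}
Lemma \ref{lem:hyp} is a variant of Eberlein's criterion \cite{Eb}. For surfaces, the hyperbolicity of the closure of the periodic orbits is due to Contreras and Paternain \cite{CP}, who use a Franks lemma and Ma\~n\'e's theory of periodic sequences of matrices. The operator $-I\nabla_t$ is the asymptotic operator of \cite{HWZ}, and the relation between spectral gaps and hyperbolicity goes back to Johnson \cite{Joh}.
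\end{remark}

\section{Closing orbits of Finsler flows}\label{sec:closing}

The next lemma splits a vector into $N$ pieces, each of them short for its own prescribed norm.

\begin{lemma}\label{lem:norms}
Let $\|\cdot\|_1,\dots,\|\cdot\|_N$ be Euclidean norms on $\R^d$. After each is multiplied by a suitable positive constant, there are a Euclidean norm $|\cdot|$ and operators $A_1,\dots,A_N$, symmetric and positive with respect to $|\cdot|$, such that for all $i$ and $z$
$$
A_1+\dots+A_N=\id,\qquad |z|\le\|z\|_i,\qquad\|A_iz\|_i\le\frac dN\,|z| .
$$
\end{lemma}

\begin{proof}
Write $\|z\|_i^2=z^{\top}B_i^{-1}z$. On the positive definite matrices $P$ of determinant one, the function $\sum_i\log\tr(PB_i)$ tends to infinity with $\tr P$, so it has a minimum. After a linear change of coordinates the minimum is at $P=\id$. Let $|\cdot|$ be the standard norm of these coordinates, and rescale the given norms so that $\tr B_i=1$. Differentiating along $P=e^{sX}$ gives $\sum_i\tr(XB_i)=0$ for all symmetric $X$ of trace zero. Hence $\sum_iB_i=\frac Nd\,\id$. Since $B_i\le\id$, we have $|z|\le\|z\|_i$ and $\|B_iz\|_i^2=z^{\top}B_iz\le|z|^2$. Put $A_i=\frac dNB_i$.
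\end{proof}

\begin{proposition}\label{prop:closing}
For each Finsler metric $F$ and each $v\in V$ there are Finsler metrics $F_k\to F$ in $C^2$ with periodic points $v_k\to v$.
\end{proposition}

\begin{proof}
We may assume that $v$ is not a limit of periodic points of $F$. Fix a large integer $N$. Choose a disc $\Sigma$ through $v$, tangent to $\xi_v$, so small that $\Phi(z,t)=\phi^t(z)$ embeds $\Sigma\times[0,N]$. Identify $\Sigma$ with a neighborhood of $0$ in $\xi_v\cong\R^d$, and apply Lemma~\ref{lem:norms} to the norms $z\mapsto\|D\phi^iz\|$, $1\le i\le N$.

Take an orbit segment that starts and ends on $\Sigma$, with both ends very close to $v$. It meets $\Sigma$ in a finite set $S$. Begin with the pair of its ends. If some third point of $S$ has distance less than $\frac34|x-y|$ from a member of the current pair $x,y$, pass to this closer pair. The process stops, and the final pair $x,y$ is still as close to $v$ as we wish, since the distances decrease geometrically. Say $x$ precedes $y$ on the orbit, and put $\delta=|x-y|$. All other points of $S$ have distance at least $\frac34\delta$ from $x$ and from $y$. By the parallelogram law their distance from $\frac12(x+y)$ is at least $\frac{\sqrt5}4\delta>\frac\delta2+\frac\delta{20}$.

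Let $\theta:\R\to[0,1]$ be smooth, equal to $0$ for $t\le\frac14$ and to $1$ for $t\ge\frac34$. The curve
$$
z(t)=y+\sum_{i=1}^N\theta(t-i+1)\,A_i(x-y),\qquad0\le t\le N,
$$
runs from $y$ to $x$. Since $0\le\sum_i\theta(t-i+1)A_i\le\id$, it stays within distance $\delta/2$ of $\frac12(x+y)$. Put $c(t)=\Phi(z(t),t)$, and note that $\alpha(\dot c)\to1$ as $\delta\to0$. In the flow box, $d\alpha$ is the pullback of a $2$-form $\omega$ on $\Sigma$. For $i-1\le t\le i$ define
$$
h(\Phi(z,t))=-\frac{\omega_{z(t)}\big(\dot z(t),\,z-z(t)\big)}{\alpha(\dot c(t))}\;b\Big(\frac{20\,\|z-z(t)\|_i}{\delta}\Big),
$$
and extend $h$ by zero. It is smooth, because $\dot z$ vanishes near the integers.

Along $c$ we have $h=0$ and $dh=-d\alpha(\dot c,\cdot)/\alpha(\dot c)$. By \eqref{eq:reeb} the Reeb field of $(1+h)F$ along $c$ is $\dot c/\alpha(\dot c)$. So the new flow leads from $y$ to $\phi^N(x)$. Since $|\cdot|\le\|\cdot\|_i$, the support of $h$ misses the lines $\Phi(\{z\}\times[0,N])$ with $z\in S\setminus\{x,y\}$. The orbit from $\phi^N(x)$ to $y$ is therefore unchanged, and $y$ has become periodic.

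It remains to estimate $h$ for $i-1\le t\le i$. Use linear coordinates on $\Sigma$ that are orthonormal for $\|D\phi^i\cdot\|$. In them $D\Phi$, its inverse and $\omega$ are bounded near the axis $z=0$ by a constant that depends only on $F$. The ratio of the speed $\|\dot z\|_i$ to the cutoff radius $\delta/20$ is at most $20d\max|\theta'|/N$, and ratios are not affected by the rescaling of the norms. Hence the second derivatives of $h$ in $z$ are at most $C/N$, with $C$ depending only on $F$. For fixed $N$, the function $h$ and its other derivatives of order at most two are $O(\delta)$. Thus $\|h\|_{C^2}\le C'/N$ once $x$ and $y$ are close enough to $v$, with $C'$ independent of $N$. Now let $N\to\infty$.
\end{proof}

\begin{remark}
Selecting a pair of returns and spreading the perturbation over a long time are Pugh's ideas \cite{Pu,PR}. Lemma \ref{lem:norms} takes the place of the linear algebra in \cite{PR} and \cite{Mai}. Its variational argument is the one behind Tyler's estimator \cite{Ty} and Forster's isotropic position \cite{For}. We have not found it applied to the closing lemma before.
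\end{remark}

\section{Intersections of geodesics on surfaces}\label{sec:surfaces}

In this section $(M,g)$ is a closed surface with only hyperbolic closed geodesics. We say that two geodesics cross if they meet transversally. Geodesics that meet without crossing have the same image.

Fix $r>0$ so small that the open balls of radius $r$, which we call small balls, are strongly convex. An open set $O\subset M$ is called \emph{convex} if, whenever a path in $O$ lies in a small ball, the shortest geodesic between its ends lies in $O$. Small balls are convex. So is a given domain with smooth strictly convex boundary, if $r$ is small enough. The complement of a closed union of complete geodesics is convex too, because each such geodesic cuts a small ball into convex pieces. We write $\cL O$ for the space of continuous loops in $O$.

\begin{lemma}\label{lem:short}
Let $\cX\subset\cL M$ be a union of sets $\cL O$ with $O$ convex, and let $\cY$ be a free homotopy class. If all closed geodesics and constant loops of $\cY$ lie in $\cX$, then $\cX\cap\cY\hookrightarrow\cY$ is a weak homotopy equivalence.
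\end{lemma}

\begin{proof}
Consider a compact family of loops in $\cY$. By gradually replacing short arcs with chords, deform it to a family of geodesic polygons with a fixed number of sides, all shorter than $r$. Next slide each vertex to the midpoint of the following side, and repeat this step. The sides stay shorter than $r$, and no loop ever leaves $\cX$.

Each step strictly decreases the sum of the squared side lengths, unless the polygon is a closed geodesic or a point. So the iterates of any polygon accumulate only at such loops, and they eventually enter the open set $\cX$. By compactness the whole family lies in $\cX$ after finitely many steps. Apply this to maps from a ball to $\cY$ that send the boundary into $\cX$.
\end{proof}

\begin{proposition}\label{prop:cross}
There are $\ell>0$ and a finite union $\Gamma$ of closed geodesics such that every geodesic segment of length $\ell$ either lies in $\Gamma$ or crosses $\Gamma$.
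\end{proposition}

\begin{proof}
Passing to a double cover, we may assume that $M$ is orientable. Call $v\in V$ good if there is a closed geodesic $\beta$ such that every geodesic starting near $v$ either lies in $\beta$ or crosses $\beta$ within a bounded positive or negative time. By compactness it suffices to show that all vectors are good. The good vectors form an open invariant set, so otherwise its complement contains a minimal set $Z$. Let $B\subset M$ be the projection of $Z$. It is compact and connected, and $U=M\setminus B$ is convex. No geodesic of $Z$ crosses a closed geodesic. By minimality, each closed geodesic therefore lies in $U$ or has image $B$.

\emph{Case 1: $M$ has positive genus.} The shortest loops in a filling system of free homotopy classes are noncontractible closed geodesics which cut $M$ into open discs, and each of them crosses another one. So $B$ lies in one of these discs, and all noncontractible closed geodesics lie in $U$. Take a circle in this disc that surrounds $B$, and attach it by a path in $U$ to a geodesic $\beta$ of the system. Contracting the circle gives a path in the class $\cY$ of $\beta$, with both ends in $\cL U$, which sweeps over a point $p\in B$ with degree $\pm1$. By Lemma \ref{lem:short} this path is homotopic, with fixed ends, to a path in $\cL U$. The latter has degree $0$ over $p$, a contradiction.

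In the remaining cases $M=S^2$. We use that $\pi_1(\cL S^2)=\pi_2(S^2)=\Z$, so that $H_1(\cL S^2)=\Z$.

\emph{Case 2: $Z$ is not a closed orbit.} Let $\cX_0$ be the set of loops that lie in a small ball. Lemma \ref{lem:short} applies to $\cX=\cX_0\cup\cL U$. Contracting loops along geodesics to their base point shows that $\cX_0\simeq S^2$ and $\cX_0\cap\cL U\simeq U$. Since $B$ is connected, the components of $U$ are discs, and so $\cL U\simeq U$ as well. The Mayer--Vietoris sequence gives $H_1(\cX)=H_1(\cX_0)=0$, a contradiction.

\emph{Case 3: $Z$ is a closed orbit.} Its geodesic $\sigma$ does not cross itself, so it is simple. Let $\mu$ be the first eigenvalue of $-d^2/dt^2-K$ on $\sigma$, with eigenfunction $f>0$. By hyperbolicity $\mu\ne0$. If $\mu<0$, then an iterate of $\sigma$ has conjugate points. By Sturm's theorem every nonzero normal Jacobi field then changes sign within a fixed time. Hence all other geodesics starting close to $Z$ cross $\sigma$ within a fixed time, and $Z$ consists of good vectors, which is false.

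So $\mu>0$, that is, $f''+Kf<0$. For small $\delta$ the curves $y=\pm\delta f(x)$, in Fermi coordinates along $\sigma$, then bound two open discs $O_\pm\supset\sigma$ with strictly convex boundary. These discs cover $S^2$ and intersect in an annulus. Every closed geodesic lies in one of them, so Lemma \ref{lem:short} applies to $\cX=\cL O_+\cup\cL O_-$. The spaces $\cL O_\pm$ are contractible and their intersection has infinitely many components. By Mayer--Vietoris, $H_1(\cX)$ has infinite rank, again a contradiction.
\end{proof}

\begin{remark}
The deformation in Lemma \ref{lem:short} is a form of Birkhoff's shortening process \cite{Bir}. Statements like Proposition \ref{prop:cross}, under weaker hypotheses, underlie the Birkhoff sections of \cite{CKMS,AM}. There they are obtained with the curve shortening flow, and the convexity of $U$ is used in \cite{CKMS} as well.
\end{remark}

Let $a\in V$ be a nonperiodic point whose footpoint is not on $\Gamma$. Choose an open disc $\Sigma\ni a$ transverse to the flow. We take it so small that its footpoints stay away from $\Gamma$ and no orbit returns from $\Sigma$ to $\Sigma$ in time at most $\ell$. An orbit segment from $\Sigma$ to $\Sigma$ then crosses $\Gamma$ a certain number $n\ge1$ of times, where each branch of $\Gamma$ is counted separately. This number is locally constant, since tangencies cannot occur. The length $\tau$ of the segment satisfies
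\begin{equation}\label{eq:time}
n/C\le\tau\le(n+1)\ell .
\end{equation}
A segment is determined by $n$ and either one of its ends. So the segments with $n$ crossings define a diffeomorphism $\psi_n$ between two open subsets of $\Sigma$, and $\psi_n^*\alpha=\alpha+d\tau$. By \eqref{eq:time} the graph of $\psi_n$ is closed in $\Sigma\times\Sigma$.

\begin{lemma}\label{lem:chord}
Let $Q\subset\Sigma$ be a closed disc with piecewise $C^1$ boundary. If $\psi_n$ maps some point of $Q$ into $Q$, then it maps some point of $\partial Q$ into $\partial Q$.
\end{lemma}

\begin{proof}
The set $P=Q\cap\psi_n^{-1}(Q)$ is compact and nonempty, so it is not open in $\Sigma$. Hence it contains a point $z$ with $z\in\partial Q$ or $\psi_n(z)\in\partial Q$. Replacing $\psi_n$ by its inverse if necessary, we assume $z\in\partial Q$. If the assertion fails, then $P\cap\partial Q$ is open and closed in $\partial Q$. So $\psi_n$ maps all of $\partial Q$ onto a Jordan curve in $\Int Q$. The integrals of $\alpha$ over the two curves agree. By Stokes' theorem they enclose the same area with respect to the area form $d\alpha|_\Sigma$, which is impossible.
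\end{proof}

\section{Homoclinic geodesics and the characterization of Anosov metrics}\label{sec:proof}

We now prove Theorem \ref{thm:main}. As recalled in the introduction, Anosov metrics lie in the $C^2$ interior in question. Conversely, for a metric in this interior let $L$ and $\cU$ be given by Proposition \ref{prop:gap}. By Lemma \ref{lem:hyp} it suffices to show that $\Lambda_L=V$.

\begin{proof}[Proof of Theorem \ref{thm:main} for Finsler metrics]
Given $v\in V$, take $F_k$ and $v_k$ from Proposition \ref{prop:closing}. For large $k$ we have $F_k\in\cU$, hence $v_k\in\Lambda_L(F_k)$. By \eqref{eq:closed}, $v\in\Lambda_L(F)$.
\end{proof}

From now on $g$ is a Riemannian metric on a surface which lies in the interior, and $\Lambda=\Lambda_L(g)$. Stable and unstable manifolds are meant in the weak sense, so they are surfaces in $V$.

\begin{lemma}\label{lem:homo}
If $\gamma$ is a closed orbit, then $W^s(\gamma)\cap W^u(\gamma)\subset\Lambda$.
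\end{lemma}

\begin{proof}
A transverse homoclinic orbit is a limit of closed orbits, so it lies in $\Lambda$. Let $c$ be the geodesic of a nontransverse one. It carries a normal Jacobi field $J\ne0$ that decays in both time directions. Since $c$ accumulates only on $\gamma$, some short arc of $c$ is met neither by $\gamma$ nor by the rest of $c$. Apply \eqref{eq:conf} to this arc, with $\chi\not\equiv0$ and $\delta$ small. Then $c$ is still homoclinic to $\gamma$ for $g_s$.

Let $J_s$ be the Jacobi field of $g_s$ that equals $J$ before the arc. After the arc,
$$
JJ_s'-J'J_s=-s\int\chi JJ_s\,dt=-s\int\chi J^2\,dt+O(s^2).
$$
For small $s\ne0$ this is not zero, so $J_s$ does not decay in positive time. Thus the orbit of $c$ is a transverse homoclinic orbit of $g_s\in\cU$, and it lies in $\Lambda_L(g_s)$. Let $s\to0$ and use \eqref{eq:closed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for Riemannian surfaces]
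There are infinitely many closed geodesics. If the orientable cover of $M$ is a sphere this is \cite{Hin}, and otherwise one minimizes length in free homotopy classes. Hence two distinct closed orbits in $\Lambda$ pass very close to each other, and the local stable manifold of each meets the local unstable manifold of the other transversally. By the inclination lemma one of them, $\gamma$, has a transverse homoclinic orbit. Choose a point $a\notin\gamma$ on that orbit with footpoint off $\Gamma$, and choose $\Sigma\ni a$ as in Section \ref{sec:surfaces}. Let $H$ be the closure of $W^s(\gamma)\cap W^u(\gamma)$. By Lemma \ref{lem:homo} we have $H\subset\Lambda$, and we show that $H=V$.

For $x\in H\cap\Sigma$ near $a$, the local stable and unstable manifolds of $x$ cut $\Sigma$ in curves $s(x)$ and $u(x)$, which depend continuously on $x$ in the $C^1$ topology. Near $a$, two curves of the same kind are equal or disjoint, and $u(x)$ meets $s(x')$ transversally in exactly one point. This point is homoclinic if $x$ and $x'$ are, so by continuity it always lies in $H$. By the inclination lemma, $a$ is isolated neither in $H\cap u(a)$ nor in $H\cap s(a)$.

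Suppose first that $H$ contains an arc of $u(a)$ near $a$. This arc crosses $W^s(\gamma)$ transversally, so the inclination lemma gives $W^u(\gamma)\subset H$. By continuity $H$ contains the local unstable manifolds of all its points. The local stable manifolds of the points of $H$ then cover a neighborhood of $H$. Every recurrent point of this neighborhood lies in $H$, since its forward orbit approaches $H$. Recurrent points are dense, so $H$ is open and $H=V$. If $H$ contains an arc of $s(a)$ near $a$, we argue in the same way with time reversed.

Suppose now that neither case occurs. Then, close to $a$, each of $u(a)$ and $s(a)$ contains an arc which meets $H$ exactly in its two ends. The stable curves through the ends of the first arc and the unstable curves through the ends of the second bound a rectangle $Q\subset\Sigma$. By the product structure just described,
\begin{equation}\label{eq:corners}
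H\cap\partial Q\ \text{ consists of the four corners of }Q .
\end{equation}
No corner is periodic. Otherwise a high even power of its return map would send the other end of the adjacent stable side into the interior of that side, contrary to \eqref{eq:corners}. Hence only finitely many orbit segments join two corners.

By recurrence and \eqref{eq:time} there are arbitrarily large $n$ such that $\psi_n$ maps a point of $\Int Q$ into $\Int Q$. Fix such an $n$. Approximating two opposite corners by homoclinic points, we obtain rectangles $Q_k\to Q$ with stable sides in $W^s(\gamma)$ and unstable sides in $W^u(\gamma)$. For large $k$, Lemma \ref{lem:chord} gives $z_k\in\partial Q_k$ with $\psi_n(z_k)\in\partial Q_k$. After passing to a subsequence, each of these two points stays on a fixed side, and they converge to points $z$ and $z'=\psi_n(z)$ of $\partial Q$. We claim that $z,z'\in H$ if $n$ is large.

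If one of the two sides is stable and the other unstable, then $z_k$ is homoclinic and the claim follows. If both are stable, let $S\ni z$ and $S'\ni z'$ be the corresponding sides of $Q$. The flow along the segment from $z$ to $z'$ carries $S$ onto an arc $S''\ni z'$ of the stable curve containing $S'$. By \eqref{eq:time} the length of $S''$ is exponentially small in $n$. Both $S'$ and $S''$ meet $H$ exactly in their ends. So $z'\notin H$ would force $S''=S'$, which is impossible for large $n$. Two unstable sides are treated in the same way with time reversed. This proves the claim.

By \eqref{eq:corners}, $z$ and $z'$ are corners. Since $n$ can be arbitrarily large, infinitely many orbit segments join two corners. This contradiction shows that $H=V$. Hence $\Lambda=V$, and the geodesic flow is Anosov.
\end{proof}

\begin{remark}
The use of a rectangle in a gap of the hyperbolic set comes from \cite{CO,CM}. There a return map is extended over the rectangle by means of a finite energy foliation or a broken book, Stokes' theorem is used to control the extension, and Brouwer's translation theorem gives the contradiction. Here \eqref{eq:time} and Lemma \ref{lem:chord} replace these steps. The perturbation in Lemma \ref{lem:homo} is that of Donnay \cite{Don}, and it makes the Kupka--Smale theorem unnecessary.
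\end{remark}

\end{document}
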